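\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\KB}{\overline{\mathrm{K}}}
\newcommand{\nilp}{\mathrm{nilp}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
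\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\JH}{JH}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}

\title{The motivic Donaldson--Thomas invariants of symplectic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We calculate the motivic Donaldson--Thomas invariants of semistable sheaves supported on a smooth fibre $S$ of a Calabi--Yau 3-fold fibred over a curve. In every class, primitive or not, the invariant is the corresponding invariant of the symplectic surface $S$ times the vanishing cycle of $t^{m+1}$, where $m$ is the order of vanishing of the period of the class. For $S=T^*\PP^1$ this is the formula of Davison and Meinhardt for $(-2)$-curves. Further cases include ADE configurations, curves of arbitrary genus, and K3 fibrations.
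\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kontsevich and Soibelman \cite{KS} refine Donaldson--Thomas invariants to motives with a monodromy action. For small toric resolutions these motives are known, and no monodromy appears \cite{BBS,MMNS,MN}. Davison and Meinhardt \cite[Thm.5.4]{DM} showed that a $(-2)$-curve of width $d$ behaves differently: each line bundle on it contributes $\LL^{-1/2}(1-[\mu_{d+1}])$. A second version of their result depended on a conjecture, since proved by Nicaise and Payne \cite{NP}. Van Garderen \cite{vG} went on to treat a family of flops of length two, partly at the level of Hodge structures, and Davison and P\u{a}durariu \cite{DP} found a factor of the same shape for the deformed Weyl potential on the three loop quiver.
\medbreak
The 3-fold studied in \cite{DM} is a one-parameter deformation of the symplectic surface $T^*\PP^1$, and the width is the order of vanishing of the period of the curve. We show that this feature alone accounts for the answer. Let $t\colon Y\to\AA^1$ be any smooth morphism from a quasi-projective Calabi--Yau 3-fold, let $S=t^{-1}(0)$, and fix any polarisation. For a class $\gamma$ of sheaves with proper support on $S$, let $m(\gamma)$ be the order of vanishing at $t=0$ of the period of $c_1(\gamma)$. Our main result, Theorem \ref{main}, is that the motivic Donaldson--Thomas invariant of semistable sheaves on $Y$ of class $\gamma$, set-theoretically supported on $S$, is
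\begin{equation}\label{formula}
\Omega^Y_\gamma=\LL^{-1/2}\bigl(1-[\mu_{m(\gamma)+1}]\bigr)\cdot\Omega^S_\gamma,\qquad\text{where }[\mu_\infty]:=0 .
\end{equation}
The invariants $\Omega^S_\gamma$ involve neither $Y$ nor vanishing cycles. They are defined from the classes of the stacks $\MM_{S,\gamma}$ of semistable sheaves on $S$ with a fixed reduced Hilbert polynomial by
\[
\sum_\gamma\LL^{\chi(\gamma,\gamma)/2}[\MM_{S,\gamma}]x^\gamma=\Sym\Bigl(\sum_{\gamma\neq0}\frac{\Omega^S_\gamma}{1-\LL^{-1}}x^\gamma\Bigr).
\]
For a fine moduli space $M_\gamma$ of stable sheaves, $\Omega^S_\gamma=\LL^{-\dim M_\gamma/2}[M_\gamma]$. Equation (\ref{formula}) holds in all ranks, with no primitivity, genericity or transversality assumption, and it holds relative to the coarse moduli space. It is a motivic form of the local Noether--Lefschetz multiplicity in the correspondence of Maulik and Pandharipande \cite{MP}. In particular, the invariants depend on the family only through the numbers $m(\gamma)$. An independence statement of this kind was conjectured for stable pairs on transverse families of K3 surfaces in \cite{KKP}.
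\medbreak
As in \cite{KS,DM}, the left hand side of (\ref{formula}) is defined using orientation data, in a Grothendieck ring in which the motive of a quadratic form depends only on its rank and discriminant. The fibration provides canonical orientation data. We also prove the analogue of (\ref{formula}) for every tripled quiver with arbitrary polynomials in its loops added to the potential, and there no relation on quadratic forms is imposed. The theorem of \cite{DM} is the case of the Kronecker quiver.
\medbreak
The proof in \cite{DM} starts from a list of the stable objects, and in our generality there is no such list. Instead we prove (\ref{formula}) at each scheme-theoretic point of the coarse moduli space, where the category is described by a Galois twisted quiver. The calculation for this quiver uses the eigenvalue decomposition familiar from \cite{BBS,Mo,DGT,DP}. We need the fibre $S$ to be smooth, so flops of length greater than one are not covered.
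\medbreak
In Section \ref{geom} we show that the noncommutative deformation algebra of a polystable sheaf is a deformed preprojective algebra, with the periods as parameters. Section \ref{mot} collects what we need on motives and vanishing cycles. In Section \ref{dt} we define the invariants and show that they are determined by the weights of polystable objects. Section \ref{calc} contains the proof of (\ref{formula}) and the examples.

\section{The geometry of symplectic fibrations}\label{geom}

Throughout, $Y$ is a smooth quasi-projective complex 3-fold with an ample divisor $H$, the morphism $t\colon Y\to\AA^1$ is smooth, and $\omega$ is a nowhere vanishing relative 2-form. The volume form of $Y$ is $dt\wedge\omega$. We assume that the fibre $\iota\colon S=t^{-1}(0)\hookrightarrow Y$ is connected. Any smooth connected fibre of a Calabi--Yau 3-fold over a curve has a neighbourhood of this form. All fields contain $\CC$. The sheaves that we count are coherent, with proper support contained set-theoretically in $S$.

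Let $\Gamma\subset\mathrm{H}^*_c(S,\mathbb{Q})$ be the lattice of Chern characters of such sheaves on $S$. The Euler form $\chi$ of $S$ is even and symmetric on $\Gamma$. The class of a sheaf $F$ on $Y$ is the sum of the classes of the $t^jF/t^{j+1}F$. For $\gamma\in\Gamma$, transport a 2-cycle dual to $c_1(\gamma)$ to nearby fibres and integrate $\omega$ over it. This defines the period $\lambda_\gamma\in t\CC[[t]]$, which is additive in $\gamma$.

\begin{defn}
The width of $\gamma$ is $m(\gamma)=\ord_t\lambda_\gamma\in\{1,2,\ldots,\infty\}$.
\end{defn}

We use the usual algebraic description of the period. Put $\OO=\OO_Y/t^n$, and let $\partial_{\exp}$ be the connecting homomorphism of
\[
0\to t\OO\xrightarrow{\exp}\OO^*\to\OO_S^*\to1 .
\]
A sheaf $E$ on $S$ of class $\gamma$, supported on a proper subscheme $\Sigma$, has a determinant in $\mathrm{H}^1_\Sigma(\OO_S^*)$. By the analytic exponential sequence, $\partial_{\exp}\det E$ and $c_1(E)$ have the same image in $\mathrm{H}^2_\Sigma(\OO)$ up to a universal constant. We absorb such constants into $\lambda_\gamma$, so that
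\begin{equation}\label{period}
\lambda_\gamma\equiv\int\omega\cdot\partial_{\exp}\det E\pmod{t^n}.
\end{equation}
By spreading out, this holds for sheaves defined over any field. Galois conjugate sheaves have the same class.
\medbreak
Since residue fields of moduli spaces are not algebraically closed, we need twisted forms of quivers.

\begin{defn}
A doubled species over $k$ consists of a finite-dimensional semisimple $k$-algebra $R$, a finite-dimensional bimodule $V$, and an element $\rho\in V\otimes_RV$ commuting with $R$, subject to two conditions.
\begin{enumerate}
\item Over $\bar k$, and up to Morita equivalence, $T_R(V)$ is the path algebra of the double of a quiver with vertex set $I$, and $\rho=\sum_a[a,a^*]$.
\item The vertices carry Galois invariant classes $\gamma_i$ in a lattice with an even symmetric form $\chi$, and the double has $2\delta_{ij}-\chi(\gamma_i,\gamma_j)$ arrows from $i$ to $j$.
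\end{enumerate}
The species is polarised if $V$ has a Lagrangian sub-bimodule.
\end{defn}

For an $R$-module $N$, let $X_N$ be the vector space of $T_R(V)$-module structures on $N$, and let $\g_N=\End_R(N)$, with its reduced trace $\tr$. For $v\in X_N$ we write $\rho(v)\in\g_N$ for the action of $\rho$. The space $X_N$ is symplectic, and $\tr(\xi\rho(v))=\frac12\langle[\xi,v],v\rangle$ for $\xi\in\g_N$.

Now let $(E_i)_{i\in I}$ be a finite Galois stable set of pure sheaves of the same dimension on $S_{\bar k}$, of classes $\gamma_i$, with $\dim\Hom(E_i,E_j)=\delta_{ij}$. Let $\mathcal{C}$ be the Abelian category of sheaves on $Y_k$ that become iterated extensions of the $E_i$ over $\bar k$.

\begin{prop}\label{hull}
There is a doubled species with vertex set $I$ such that $\mathcal{C}$ is equivalent to the category of finite-dimensional modules over
\[
A=\widehat{T}_R(V)[[t]]/(\rho+\lambda),\qquad\lambda=\sum_i\lambda_{\gamma_i}(t)e_i .
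\]
The equivalence is $t$-linear, is given by a universal family, and commutes with field extension. If the $R$-module $N$ corresponds to the sheaf $F$, then $X_N=\Ext^1_S(F,F)$ with its Serre pairing. The element $\rho+\lambda$ represents the universal obstruction to deforming along the fibres of $t$.
\end{prop}

Modulo $t$ this is the known local structure of 2-Calabi--Yau categories \cite{BGV,Da}. The main step below is a noncommutative version of the theorem of Mukai and Artamkin \cite{Ar} on the trace of an obstruction.

\begin{proof}
Choose a semisimple $E\in\mathcal{C}$ containing every $E_i$, and set $R=\End(E)$. Iterated universal extensions of $E$ give a projective generator $\mathcal{E}$ of the pro-category of $\mathcal{C}$, hence an equivalence $N\mapsto N\otimes_A\mathcal{E}$ with $A=\End(\mathcal{E})$. This commutes with field extension, and $t$ is central in $A$. Write $A=B/J$, where $B=\widehat{T}_R(V)[[t]]$ and $V$ is dual to $\Ext^1_S(E,E)$. Let $\m=(V,t)$ and $J'=\m J+J\m$. All ideals and spans are taken to be closed.

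Assume first that $k=\bar k$ and $R=k^I$. Then $A$ is the hull of the noncommutative deformations of $E$ over Artinian $k[t]$-algebras \cite{La,Ka}. The obstructions lie in $\Ext^2_S(E,E)$, which $\int\omega\tr$ identifies with $R$. The universal obstruction is therefore an element $\bar r\in J/J'$ commuting with $R$, and any lift $r$ generates $J$. Modulo $t$, the quadratic term of $r$ is dual to the Yoneda product. By Serre duality it has the form $\rho$.

We claim that for every $n$
\begin{equation}\label{trace}
r\equiv\lambda\pmod{[B,B]+J'+\m^n}.
\end{equation}
If the $E_i$ are points, then $\lambda=0$, the algebra $A$ is a product of power series rings, and $J/J'$ is spanned by commutators, so (\ref{trace}) holds. Otherwise the $E_i$ have projective dimension at most one on $S$. Put $C=B/(J+\m^n)$ and $C'=B/(J'+\m^n)$, and take tensor products with $\OO=\OO_Y/t^n$ over $k[t]$. Let $\mathcal{D}$ be the quotient of the sheaf $(\OO^*)^I\times(C'/[C',C']\otimes\OO)$ in which $(\exp f_i)_i$ is identified with $\sum e_i\otimes f_i$, for $f_i\in t\OO$. It is an extension
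\begin{equation}\label{Dseq}
0\to C'/[C',C']\otimes\OO\to\mathcal{D}\to(\OO_S^*)^I\to1,
\end{equation}
pushed out from the exponential sequence. An automorphism $g$ of $\bigoplus_i(C'e_i)^{n_i}\otimes\OO$ can be written locally as $h\exp(u)$, where $h\in\prod_i\Gl_{n_i}(\OO)$ and $u$ has entries in the radical. By the Campbell--Hausdorff formula, $\Det g=((\det h_i)_i,\tr u)\in\mathcal{D}$ is independent of the factorisation and is multiplicative.

The universal family over $C$ has a resolution $\varphi\colon\mathcal{P}^1\to\mathcal{P}^0$ by modules locally of the form $\bigoplus_i(Ce_i)^{n_i}\otimes\OO$. On an affine cover, lift the transition matrices $g^j_{ab}$ and the matrices $\varphi_a$ to $C'$. The failure of the lifts to satisfy the gluing identities is a \v{C}ech cocycle representing the obstruction. The $\varphi_a$ are invertible off the support $\Sigma$ of $E$, so
\[
\bigl(\Det g^0_{ab}/\Det g^1_{ab},\ \Det\varphi_a\bigr)
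\]
is a 1-cochain in the cone that computes $\mathrm{H}^*_\Sigma(\mathcal{D})$. It lifts a cocycle for $(\det E_i)_i$. We have $\Det(1+u)=\tr u$ when $u$ has entries in $\ker(C'\to C)$, so the coboundary of this cochain is the trace of the obstruction. By (\ref{Dseq}), its class is also $\sum_ie_i\otimes\partial_{\exp}\det E_i$. Applying $\int\omega$ and (\ref{period}) gives $r=\lambda$ in $C'/[C',C']$, which is (\ref{trace}).

A sum of two closed subspaces of the linearly compact space $B$ is closed. We may therefore choose $r=\lambda+c$, where $c\in[B,B]$ commutes with $R$. Every term of $c$ has path length at least two, so $c\equiv\rho$ modulo $\m^3$. If $c-\rho\in\m^n$ with $n\geq3$, write
\[
c-\rho=\sum_a\bigl([b_a,a^*]+[a,b_{a^*}]\bigr),\qquad b_a,b_{a^*}\in\m^{n-1}.
\]
The substitution $a\mapsto a-b_a$, $a^*\mapsto a^*-b_{a^*}$ fixes $\lambda$ and achieves $c-\rho\in\m^{n+1}$. In the limit, $r=\rho+\lambda$.

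For general $k$, the data $B,J,\bar r,\rho,\lambda$ are defined over $k$. Consider the automorphisms of $B$ over $R[[t]]$ that are trivial modulo $\m^2$ and take $\rho+\lambda$ to a lift of $\bar r$. By the above and Morita invariance, they exist over $\bar k$. They thus form a torsor under a prounipotent group, and such a torsor has a $k$-point.
\end{proof}

\section{Grothendieck rings of motives}\label{mot}

\subsection{A pre $\lambda$-ring of motives}
We use the description of monodromic motives in \cite[Sec.3.1]{DM}. All stacks have affine stabilisers. The group $\KK(\mathfrak{X})=\KK^{\hat\mu}(\mathrm{St}/\mathfrak{X})$ is generated by classes $[Z,f]$, where $Z\to\mathfrak{X}$ is of finite type, $\GG_m$ acts on $Z$ over $\mathfrak{X}$, and $f\colon Z\to\AA^1$ has positive weight. We impose the cut and paste relations, the relation for equivariant affine bundles, the relation $[Z\times\AA^1,\mathrm{pr}]=0$, and invariance under replacing the action by a power. The class $[Z,f]$ corresponds to $[f^{-1}(0)]-[f^{-1}(1)]$, so $[\AA^1,a^{n}]=1-[\mu_n]$. In products the functions are added. We use three elementary facts.
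\begin{itemize}
\item[(K1)] An element of $\KK(\mathfrak{X})$ is determined by its values at field valued points, by spreading out on $\Gl_n$-torsors over strata. In particular, a morphism that is an equivalence on geometric points gives an equality of classes.
\item[(K2)] Two commuting actions give the same class $[Z,f]$. Indeed, after passing to powers their ratio is an action preserving $f$, and both classes equal $(\LL-1)[Z/\GG_m,f]$.
\item[(K3)] If $f$ is a nonconstant affine function on each fibre of an equivariant affine bundle $Z\to Z'$, then $[Z,f]=0$, since $Z$ is an affine bundle over $Z'\times\AA^1$.
\end{itemize}

Let $\mathcal{V}\to Z$ be an equivariant vector bundle of rank $2r$, with a nondegenerate quadratic form $q$ of the same weight as $f$. If $\mathcal{V}$ has an equivariant isotropic subbundle of rank $r$, then (K3) gives
\begin{equation}\label{gauss}
[\mathcal{V},f+q]=\LL^r[Z,f].
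\end{equation}
We define $\KB(\mathfrak{X})$ by imposing (\ref{gauss}) whenever $\det q$ is the square of a section of $\det\mathcal{V}^\vee$. The motive of a nondegenerate form then depends only on its rank and discriminant. This is the identification made in \cite{KS,DM,BJM}; note that we impose it also over bases $Z$ with monodromy. Fact (K1) remains true in $\KB$. The Hodge realisation factors through $\KB$, since the cohomology of a family of quadrics depends only on its rank and discriminant.
\medbreak
Let $M=\coprod_n\Sym^nM^s$, with $M^s$ a disjoint union of quasi-projective varieties. Addition in $M$ makes $\KK(M)$ and $\KB(M)$ into rings. Using stack quotients, put
\[
\Sym[Z,f]=\sum_{n\geq0}\bigl[Z^n/S_n,\ f(z_1)+\cdots+f(z_n)\bigr]\qquad\text{for }Z\to M\setminus0 .
\]
This takes decompositions of $Z$ to products, and takes each of the other relations, including (\ref{gauss}), to relations of the same kind. So the $n$th term depends only on the class $[Z,f]$, even as a motive over $M^n/S_n$, and $\Sym$ extends to a group isomorphism from the motives over $M\setminus0$ to the series with constant term $1$. It commutes with field extension and with pushforward along homomorphisms. For $x\in M(k)$, it also commutes with restriction to the submonoid $M_x\subset M_k$ generated by the support of $x$.

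This is the operation used in \cite{DM}; compare \cite{Ek}. Both satisfy $\sigma^n(\LL z)=\LL^n\sigma^n(z)$, so it suffices to compare them on varieties. The fibres of $Z^n/S_n\to\Sym^nZ$ are products of Weil restrictions of stacks $BS_j$. These have class $1$, as one sees by applying the same description to the Weil restriction of $\AA^j/S_j\to\AA^j$ and inducting on $j$ and the degree.

\begin{lem}\label{euler}
Let $Z$ lie over $M\setminus0$, let $c\colon M\to\CC$ be additive and locally constant, and let $e\geq1$. Let $\Conf(Z)$ be the stack of finite subsets of $\AA^1$ whose points $a$ are labelled by points $z_a$ of $Z$, with the function $\sum_a(f(z_a)+c(z_a)a^e)$. If $1+[Z,f]=\Sym(\mathsf{n})$, then
\[
[\Conf(Z)]=\Sym\bigl(\mathsf{n}\cdot[\AA^1,ca^e]\bigr).
\]
\end{lem}

\begin{proof}
We argue as for power structures \cite{GLMH}. The class $[\Conf(Z)]$ is obtained by linear operations from the motives $[Z^n/S_n]$ over $M^n/S_n$, so it depends only on $1+[Z,f]$. Superposing configurations shows that this dependence is multiplicative. We may therefore assume that $\mathsf{n}=[Z',f']$. In that case, group a finite collection of points of $Z'\times\AA^1$ according to their second coordinates.
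\end{proof}

Since $\LL^{-1}=[B\GG_a]$, the labels may be weighted by negative powers of $\LL$.

\subsection{Motivic vanishing cycles}
For a function $f$ on a smooth variety, let $\psi_f$ be the motivic nearby cycle of Denef and Loeser, and put $\phi_f=[f^{-1}(0)]-\psi_f$. We do not normalise by a power of $\LL$. The value of $\phi_f$ at a point depends only on the formal germ of $f$, and is zero if the point is not critical. It is compatible with smooth pullback and satisfies the Thom--Sebastiani theorem. The following was conjectured by Davison and Meinhardt.

\begin{thm}[{\cite[Secs.4, 5]{NP}}]\label{NP}
Let $Z$ be a smooth $k$-variety with trivial $\GG_m$-action, let $\GG_m$ act on $\AA^n$ with positive weights, and let $f$ be a function of positive weight on $\AA^n\times Z$. Then the pushforward of $\phi_f$ to $Z$ is $[\AA^n\times Z,f]$.
\end{thm}

We also need the integral identity of \cite{KS}, proved for linear actions by L\^e and in \cite{NP}, and in greater generality by Bu \cite{Bu}. We include a proof of the form that we use.

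\begin{lem}\label{intid}
Let $\GG_m$ act on a smooth affine variety $U$, freely away from the fixed locus $U^0$, and let $f$ be invariant. Let $x\in U^0(k)$ satisfy $f(x)=0$, and let $U_x^+$ be its attracting fibre, of dimension $d$. Then $\int_{U_x^+}\phi_f=\LL^d\phi_{f|U^0}(x)$.
\end{lem}

\begin{proof}
The nearby cycle extends to an additive map $\psi_f$ on varieties over an arbitrary base, commuting with proper pushforward and smooth pullback \cite{Bi,GLM}. Give $\AA^1$ weight one, and let $Q$ be the affine quotient of $U\times\AA^1$. Removing the repelling, respectively the attracting, locus gives GIT quotients $Q_+$ and $Q_-$, both projective over $Q$. Let $D_\pm\subset Q_\pm$ be the image of $U\times0$. Then $Q_+\setminus D_+=U$ and $Q_-\setminus D_-=U\setminus U^+$. Pulling back to $U\times\AA^1$ shows that $\psi_f([Q_\pm\setminus D_\pm])$ vanishes along $D_\pm$.

The fibre of $Q_-$ over $x$ lies in $D_-$, and the fibre of $Q_+$ meets $U$ in $U_x^+$. So on $Q$ we have $\psi_f([U\setminus U^+])(x)=0$ and $\psi_f([U])(x)=\int_{U_x^+}\psi_f$. The difference $\psi_f([U^+])(x)$ equals $\LL^d\psi_{f|U^0}(x)$, because $U^+\to Q$ factors through the affine bundle $U^+\to U^0$.
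\end{proof}

\section{Motivic Donaldson--Thomas theory}\label{dt}

\subsection{Potentials and orientation data}
Let $(R,V,\rho)$ be a doubled species, and let $P=\sum_iP_ie_i$ be Galois invariant, with $P_i\in t^2\CC[t]$. On $X_N\oplus\g_N$ consider
\begin{equation}\label{pot}
W(v,\xi)=\tr(\xi\rho(v))+\tr P(\xi).
\end{equation}
Its critical points are the modules over $T_R(V)[t]/(\rho+P'(t))$, with $t$ acting by $\xi$. We only consider modules on which $t$ is nilpotent, and we give them the weight
\[
\nu=\LL^{-\dim X_N/2}\phi_W .
\]
For an ordinary quiver, this is the weight that \cite{BBS} attaches to the tripled quiver with potential (\ref{pot}).
\medbreak
The stack of sheaves with proper support on $Y$ is the truncation of a $(-1)$-shifted symplectic stack whose 2-form is the Serre pairing \cite{PTVV,BD}. It is therefore a d-critical stack \cite{BBBJ,Jo}, compatibly with direct sums. Present an open substack as $\mathcal{Q}/\Gl_n$, with $\mathcal{Q}$ open in a Quot scheme. We use the following facts from \cite{BBBJ,Jo}.
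\begin{itemize}
\item[(D1)] Zariski locally, $\mathcal{Q}$ is the critical locus of a function $f$ on a smooth variety $U$. Near a fixed point of a one-parameter subgroup, the chart can be chosen equivariant and minimal. At a $k$-point $F$, the formal germ of $f$ is the sum of a quadratic form and a function $W_F$ of order at least three on $\Ext^1_Y(F,F)$. Up to formal change of coordinates, $W_F$ depends only on $F$.
\item[(D2)] The Jacobi ring of $W_F$ is the hull of $F$. Under Serre duality, $dW_F$ is the obstruction map, up to a universal nonzero constant.
\item[(D3)] Each chart gives a square root of the line bundle $\det\RHom_Y(F,F)$ on $\mathcal{Q}_{\mathrm{red}}$. At a $k$-point this determines a generator up to squares. It differs from the generator given by Serre dual bases by the discriminant of the nondegenerate part of the Hessian of $f$.
\end{itemize}

If $F$ and $F'$ are sheaves on $S$, the triangle $F[1]\to\mathrm{L}\iota^*\iota_*F\to F$ gives a triangle
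\begin{equation}\label{tri}
\RHom_S(F,F')\xrightarrow{\iota_*}\RHom_Y(F,F')\xrightarrow{\partial}\RHom_S(F,F')[-1].
\end{equation}
By Grothendieck duality, $\iota_*$ and $\partial$ are adjoint for the Serre pairings, up to sign. The triangle determines a generator $o(F,F')$ of $\det\RHom_Y(F,F')$, multiplicative in exact sequences. We extend $o$ to sheaves on $Y$ by filtering them by sheaves on $S$. Passing to refinements shows that the result is independent of the filtrations up to sign. Signs play no role, since $-1$ is a square.

Let $\disc(F)\in k^*/k^{*2}$ be the ratio of $o(F,F)$ to the generator given by Serre dual bases. Our orientation data assigns to $F$ a nondegenerate form $q_F$ of discriminant $\disc(F)$ and of rank congruent to $\hom(F,F)+\ext^1_Y(F,F)$ modulo $2$. Following \cite{KS}, the weight of $F$ is
\begin{equation}\label{weight}
\nu(F)=\LL^{(\hom(F,F)-\ext^1_Y(F,F)-\rk q_F)/2}\,\phi_{W_F\boxplus q_F}(0)\in\KB(k).
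\end{equation}
By (D1) and (D3), on a chart
\begin{equation}\label{chart}
\nu=\LL^{(n^2-\dim U-\rk q')/2}\,\phi_f\cdot\phi_{q'}(0).
\end{equation}
Here $\rk q'\equiv n^2-\dim U$ modulo $2$, and the discriminant of $q'$ is the ratio of $o(F,F)$ to the generator given by the chart. This ratio is constructible, so the weights form a motive over the moduli stack.

\begin{prop}\label{mult}
For sheaves, and for modules,
\[
\int_{\Ext^1(F_2,F_1)/\Hom(F_2,F_1)}\nu=\nu(F_1)\nu(F_2).
\]
\end{prop}

\begin{proof}
For modules, let $\GG_m$ rescale $N_1\subset N=N_1\oplus N_2$. The attracting fibre in $X_N\oplus\g_N$ has dimension
\[
\tfrac12(\dim X_N-\dim X_{N_1}-\dim X_{N_2})+\dim\Hom_R(N_2,N_1).
\]
The stack of extensions is the quotient of the set of critical points in this fibre by $\Hom_R(N_2,N_1)$. Now apply Lemma \ref{intid} and the Thom--Sebastiani theorem.

For sheaves, $F_1\oplus F_2$ gives a point $x\in\mathcal{Q}$ fixed by a one-parameter subgroup with weights $1,0$ of multiplicities $n_1,n_2$. The stack of extensions is the quotient of $\mathcal{Q}^+_x$ by a unipotent group of dimension $n_1n_2$. The tangent weights are $0,\pm1$, so (D1) gives a chart to which Lemma \ref{intid} applies. The weights $1$ and $-1$ occur in $T_xU$ with the same multiplicity $d$, since the Euler form of $Y$ vanishes on our sheaves by (\ref{tri}).

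Along an orbit closure $\AA^1\to\mathcal{Q}_x^+$, the sheaves are extensions of constant families. Hence $o(F,F)$ is a nowhere vanishing section over $\AA^1$, and the discriminant of $q'$ is constant on $\mathcal{Q}^+_x$. By (\ref{chart}) and Lemma \ref{intid}, the integral equals
\[
\LL^{(n_1^2+n_2^2-\dim U^0-\rk q')/2}\,\phi_{f|U^0}(x)\,\phi_{q'}(0).
\]
Now $(U^0,f)$ is a chart for the product of the two Quot schemes, and the moving part of the Hessian at $x$ is hyperbolic. Moreover $o(F_1,F_2)$ and $o(F_2,F_1)$ correspond under Serre duality, so $\disc(F_1\oplus F_2)=\disc(F_1)\disc(F_2)$. The last display is therefore $\nu(F_1)\nu(F_2)$.
\end{proof}

\subsection{The invariants}
Let $\mathcal{A}$ be either the category of $H$-semistable sheaves on $Y$ with a fixed reduced Hilbert polynomial, supported on $S$, or one of the above categories of modules. In the case of sheaves or of an ordinary quiver, we also allow the following subcategories. Let $\rk$ be the leading coefficient of the Hilbert polynomial, or the total dimension, and let $\theta$ be an injective homomorphism from the lattice of classes to $\mathbb{R}$. For $s\in\mathbb{R}$, let $\mathcal{A}_s\subset\mathcal{A}$ consist of the objects that are semistable of slope $\theta/\rk=s$. The classes of the nonzero objects of $\mathcal{A}_s$ are positive rational multiples of one another.

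All these categories are Abelian and of finite length. Their simple objects are killed by the nilpotent endomorphism $t$. Stratify the coarse space of geometrically simple objects into quasi-projective varieties, call the result $M^s$, and put $M=\coprod_n\Sym^nM^s$. Up to stratification, $M$ is the coarse moduli space. Let $\MM$ be the stack of objects, let $\MM_0$ be the substack on which $t=0$, and let $\JH\colon\MM\to M$ be the constructible map taking an object to its Jordan--H\"older factors. We define motives $\Omega^Y_\gamma$ and $\Omega^S_\gamma$ over $M$ by
\begin{equation}\label{defs}
\sZ:=\JH_!\nu=\Sym\Bigl(\sum_{\gamma\neq0}\frac{\Omega_\gamma^Y}{\LL^{1/2}-\LL^{-1/2}}\Bigr),\qquad
\sA:=\JH_!\bigl(\LL^{\chi/2}[\MM_0]\bigr)=\Sym\Bigl(\sum_{\gamma\neq0}\frac{\Omega_\gamma^S}{1-\LL^{-1}}\Bigr).
\end{equation}
Here $\chi$ stands for $\chi(\gamma,\gamma)$, and $\LL^{1/2}$ is a formal square root that enters only through this normalisation. We keep the superscripts $Y$ and $S$ in the case of modules.

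\begin{cor}\label{hall}
\begin{enumerate}
\item The series $\sZ$ and $\sA$ of $\mathcal{A}$ are the products over $s$ of the pushforwards to $M$ of those of $\mathcal{A}_s$.
\item Define $\mathsf{m}$ by $\mathsf{m}(0)=1$ and $\int_{F'\subseteq F}\mathsf{m}(F')=0$ for $F\neq0$, the integral being over subobjects. Then $\mathsf{m}$ is supported on semisimple objects, and $\sZ^{-1}=\JH_!(\mathsf{m}\nu)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) For $\sZ$, apply Proposition \ref{mult} to Harder--Narasimhan filtrations. Among objects killed by $t$, we have
\[
\ext^1(F_2,F_1)-\hom(F_2,F_1)=\hom(F_1,F_2)-\chi(F_1,F_2),
\]
by Serre duality or \cite[Lem.1]{CB1}. If $F_1$ is the first step of a Harder--Narasimhan filtration and $F_2$ is the quotient, the stack of extensions thus has class $\LL^{-\chi(F_1,F_2)}$. This gives the claim for $\sA$.

(2) This inversion is used over finite fields by Reineke \cite{Re}. Suppose that $F$ is not semisimple. By induction on length, the proper subobjects that contribute to the integral are the subobjects of the socle of $F$. Their total contribution is zero, so $\mathsf{m}(F)=0$. Integrating the defining relation against $\nu$ gives $\JH_!(\mathsf{m}\nu)\cdot\sZ=1$, by Proposition \ref{mult}.
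\end{proof}

\section{Motivic Donaldson--Thomas invariants of symplectic fibrations}\label{calc}

\subsection{The calculation for species}
Write $\epsilon_m=1-[\mu_{m+1}]$ and $\epsilon_\infty=1$. For a constant motive $u$, put $\Sym(\mathsf{a})^u=\Sym(u\mathsf{a})$. For a species, let $\sZ^{\nilp}$ and $\sA^{\nilp}$ be the restrictions of $\sZ$ and $\sA$ to nilpotent modules.

\begin{lem}\label{slice}
Let $\mathcal{A}$ be a category of modules, or one of its subcategories $\mathcal{A}_s$, and let $y\in M(k')$ have geometric simple factors $N_j$. There is a doubled species over $k'$ with vertices the $N_j$ and polynomials $\sum_i\dim_i(N_j)P_i$, whose series $\sZ^{\nilp}$ and $\sA^{\nilp}$ are the restrictions of $\sZ$ and $\sA$ to $M_y$. It is polarised if the original species is.
\end{lem}

\begin{proof}
We add the potential to the slice construction of Crawley-Boevey \cite{CB2}. Let $v_0\in X_N$ define a semisimple object with factors among the $N_j$, with automorphism group $G'$ and endomorphism algebra $\g'$. The symplectic reduction $X'=[\g_N,v_0]^\perp/[\g_N,v_0]$ is its space of self-extensions killed by $t$. Taking an object that contains all the $N_j$, the algebra $\g'$ and the dual of the bimodule $X'$ define the new species. A Lagrangian sub-bimodule reduces to a Lagrangian sub-bimodule.

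We compare the series at a point of $M_y$. We work over its gerbe of semisimple objects, which is a stack of modules over the semisimple algebra of the new species. Vector bundles on this gerbe form a semisimple category. So we can choose $G'$-invariant decompositions, defined over the gerbe,
\[
\g_N=\g'\oplus\p,\qquad X_N=[\p,v_0]\oplus L\oplus X',
\]
where $L$ is isotropic and dual to $[\p,v_0]$, and $X'$ is orthogonal to both. For $v=v_0+l+v'$ and $\xi=\xi'+\xi''$, we have $\langle[\xi',v],v\rangle=\langle[\xi',v'],v'\rangle$. Hence
\[
W(v,\xi)=W'(v',\xi')+l'(\xi''),\qquad l'=\Bigl(\rho(v)+\int_0^1P'(\xi'+s\xi'')\,ds\Bigr)\Big|_{\p}\in\p^\vee,
\]
where $W'$ is the potential of the new species. The equivariant map $(l,v',\xi)\mapsto(l',v',\xi)$ is \'etale at the origin. By Luna's fundamental lemma, this map and the slice map are \'etale along the fibres of the quotient morphisms, and identify these fibres. The hyperbolic term $l'(\xi'')$ contributes $\LL^{\dim\p}$, and $\dim X_N=\dim X'+2\dim\p$. This proves the claim for $\sZ$. For $\sA$, note that when $\xi=0$ the equation $\rho(v)=0$ becomes $l'=0$, $\rho'(v')=0$.
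\end{proof}

\begin{prop}\label{local}
Suppose that $P_i=c_ip$, where the $c_i$ are positive rational numbers and $p\in t^2\CC[t]$ has order $m+1\leq\infty$. Then
\[
\sZ^{\nilp}=(\sA^{\nilp})^{\epsilon_m/\LL}
\]
in $\KB$. If the species is polarised, the same holds in $\KK$.
\end{prop}

\begin{proof}
We first reduce to $p=t^{m+1}$ or $p=0$. If $m<\infty$, choose a formal coordinate change $g$ with $p(g(t))=t^{m+1}$. Left and right multiplication by $\xi$ are commuting, mutually adjoint operators $\xi_L,\xi_R$ on $X_N$. The divided difference $D=(g(\xi_L)-g(\xi_R))/(\xi_L-\xi_R)$ is symmetric in them, hence self-adjoint. So $(v,\xi)\mapsto(D^{-1/2}v,g(\xi))$ takes $W$ to the potential with $p=t^{m+1}$. This is an equivariant automorphism of the formal neighbourhood of the locus of nilpotent $\xi$, and it preserves nilpotent modules.
\medbreak
Next we prove that
\begin{equation}\label{global}
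\sZ=\sA^{\epsilon_m/\LL}\quad\text{after pushforward to the monoid of dimension vectors.}
\end{equation}
Let $\mathfrak{Y}$ be the stack of all triples $(N,v,\xi)$, and put $\mathsf{E}_p=\LL^{-\dim X_N/2}[\mathfrak{Y},W]$. For $p=t^{m+1}$, we give $v$ and $\xi$ weights $m$ and $2$. Let $\Sym(\mathsf{n})$ be the analogous class of the locus where $\xi$ is nilpotent. On that locus $W=\tr(\xi\rho(v))$, so by (K2), $\mathsf{n}$ depends neither on $p$ nor on the weights.

Decompose $N=\bigoplus_aN_a$ into generalised eigenspaces of $\xi$. The diagonal blocks of $v$ and the nilpotent part of $\xi$ give a configuration in $\AA^1$ labelled by triples with nilpotent $\xi$. Up to geometric bijection, $\mathfrak{Y}$ is the total space of the bundle $\mathcal{V}$ of off-diagonal blocks of $v$ over this configuration stack. The potential is the function of Lemma \ref{euler} plus the quadratic form $q=\frac12\langle[\xi,v],v\rangle$ on $\mathcal{V}$. This form is nondegenerate. Up to a constant and the square of a Pfaffian, its determinant is
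\[
\prod_{a\neq b}(a-b)^{e(a,b)}=\pm\Bigl(\prod_{a<b}(a-b)^{e(a,b)}\Bigr)^2,
\]
where $e(a,b)\equiv\chi(N_a,N_b)\pmod 2$ is the dimension of the $(a,b)$ block. Fix a total order on the lattice, and order the eigenvalues according to the classes of the $N_a$. This is ambiguous only among eigenvalues of equal class, and for these $e(a,b)$ is even. So the square root is a well defined function, and (\ref{gauss}) applies. In the polarised case, $\mathcal{V}$ has an isotropic subbundle of half its rank, and (\ref{gauss}) holds in $\KK$. Since $\rk\mathcal{V}=\dim X_N-\sum_a\dim X_{N_a}$, Lemma \ref{euler} gives
\[
\mathsf{E}_{t^{m+1}}=\Sym(\epsilon_m\mathsf{n}),\qquad\mathsf{E}_0=\Sym(\LL\mathsf{n}).
\]
For $p=0$ the potential is linear in $\xi$. As $\chi/2=\dim\g_N-\dim X_N/2$, (K3) gives $\mathsf{E}_0=\sA$.

If $m<\infty$, then $\xi$ is nilpotent at every critical point. Indeed, the trace of $\rho(v)+P'(\xi)=0$ on $N_a$ gives $a^m\sum_ic_i\dim_i(N_a)=0$. Theorem \ref{NP} therefore gives $\sZ=\mathsf{E}_{t^{m+1}}$. If $m=\infty$, Theorem \ref{NP} with base $\g_N$, restricted to nilpotent $\xi$, gives $\sZ=\Sym(\mathsf{n})$. In both cases (\ref{global}) follows.
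\medbreak
Finally, let $\Delta=\sZ-\sA^{\epsilon_m/\LL}$, a motive over $M$. We must show that it vanishes at the point $v=0$ of each dimension vector. We induct on $\dim\g_N$, for all fields and species at once. By Lemma \ref{slice}, the value of $\Delta$ at a point $y$ is its value at the origin for another species satisfying our hypotheses. By induction, it vanishes unless $\g'=\g_N$. The remaining points form the vector space $X^{\mathrm{inv}}$ of $\g_N$-invariants in $X_N$. Translation by $X^{\mathrm{inv}}$ adds scalars to loops and preserves $\rho$ and $W$, so $\Delta$ is constant there. By (K1) and (\ref{global}),
\[
0=\int\Delta=\LL^{\dim X^{\mathrm{inv}}}\Delta(0).\qedhere
\]
\end{proof}

\subsection{The calculation of the invariants}
Return to Proposition \ref{hull}, and suppose that the $\gamma_i$ are positive multiples of a class of width $m$. If $m<\infty$, then $\lambda=ct^mu(t)$, where $u(0)=1$ and $c=\sum c_ie_i$ has nonzero complex coefficients with positive rational ratios. Rescaling $V$ by $u^{1/2}$ replaces the relation by $\rho+ct^m$, without changing its class in $J/J'$. So $A$ is the completed Jacobi algebra of the potential (\ref{pot}) with $P=ct^{m+1}/(m+1)$. If $m=\infty$, we take $P=0$.

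\begin{prop}\label{poly}
If the $R$-module $N$ corresponds to the sheaf $F$, then $\nu(F)=\LL^{-\dim X_N/2}\phi_W(0)$.
\end{prop}

\begin{proof}
Let $U=X_N\oplus\g_N$ if $m\geq2$, and let $U$ be the graph $\xi=-c^{-1}\rho(v)$ if $m=1$. Put $W_0=W|_U$. It is quasi-homogeneous with positive weights, and has order at least three. Let $\jj\subset k[[U]]$ be its Jacobian ideal, and let $\n$ be the maximal ideal. By Proposition \ref{hull}, $k[[U]]/\jj$ is the hull of $F$. By (D2), we may therefore regard $W_F$ as a formal function on $U$ with Jacobian ideal $\jj$. This ideal does not determine the vanishing cycle over a non-closed field, so we also compare the obstruction maps. We claim that, for some $\kappa\in\CC^*$,
\begin{equation}\label{claim}
\text{all partial derivatives of }W_F-\kappa W_0\text{ lie in }\n\jj .
\end{equation}

A linear form on $\jj/\n\jj$ is given by a small extension $\Lambda'\to\Lambda$ of local Artinian rings with kernel $k$, together with a point $(v,\xi)\in U(\Lambda')$ that is critical over $\Lambda$. Let $\mathcal{F}$ be the family over $\Lambda$. Its obstruction $\mathrm{ob}\in\Ext^2_Y(F,F)$ is the Yoneda class of the complex $d\colon\n_{\Lambda'}\otimes_\Lambda\mathcal{F}\to\mathcal{F}$. By the definition of $\partial$ in (\ref{tri}), $\partial(\mathrm{ob})$ is the self-extension of $F$ given by the middle cohomology of the cone of $t$ on this complex. In terms of modules, this cohomology is
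\[
\{(x_1,x_0):dx_1=\xi x_0\}/\{(\xi y,dy)\}.
\]
It has the $R$-linear splitting $x\mapsto(\xi x,x)$, for $x\in N$, and $v(\xi x,x)\equiv([v,\xi]x,0)$. Hence $\partial(\mathrm{ob})=\pm[\xi,v]$. By (D2) and the adjointness of $\iota_*$ and $\partial$, there is $\kappa_1\in\CC^*$ with
\[
\partial_\eta W_F\equiv\kappa_1\partial_\eta W_0\pmod{\n\jj}\qquad\text{for }\eta\in X_N .
\]
For $m=1$, this is (\ref{claim}).

Let $m\geq2$. If $[\xi,v]=0$, then $\Lambda'\otimes N$ is a module over $B/J'$. The obstruction is then induced by the universal one, so $\mathrm{ob}=\pm\iota_*(\rho(v)+P'(\xi))$. On $\Ext^1_Y(F,F)$, the map $\partial$ records the action of $t$. So there is $\kappa\in\CC^*$ such that, for each $\zeta\in\g_N$ and some $\eta(\zeta)\in X_N$,
\[
\partial_\zeta W_F\equiv\kappa\,\partial_\zeta W_0+\partial_{\eta(\zeta)}W_0\pmod{\n\jj}.
\]
Since $\n\jj\subset\n^3$, the first congruence shows that the cubic part of $W_F-\kappa_1W_0$ does not involve $v$. The terms of the second that are bilinear in $v$ and $\xi$ then give $\partial_{\eta(\zeta)}W_0=0$. Those quadratic in $v$ give $(\kappa-\kappa_1)\rho(v)=0$. If $\rho(v)$ vanishes identically, then all $\partial_\eta W_0$ vanish and $\kappa_1$ is immaterial. This proves (\ref{claim}).

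Now apply Moser's argument. Put $h=W_F-\kappa W_0$. The ideal $\n\jj$ is quasi-homogeneous, so Euler's identity gives $h\in\n^2\jj$. By (\ref{claim}), the partial derivatives of $W_s=\kappa W_0+sh$ generate $\jj$ over $k[s][[U]]$. Hence $h=\vartheta_s(W_s)$ for a vector field $\vartheta_s$ that vanishes to second order. Its flow exists over $k[s]$, order by order, and identifies $W_F$ with $\kappa W_0$. The constant $\kappa$ is removed by rescaling the coordinates.

It remains to find $q_F$. The connecting map $\g_N=\Hom(F,F)\to\Ext^2_S(F,F)=\g_N^\vee$ of (\ref{tri}) is multiplication by the obstruction to extending $F$ over $k[t]/t^2$. By Proposition \ref{hull}, it is zero if $m\geq2$, and is $\pm\tr(c\,\zeta\zeta')$ if $m=1$. The Serre pairing on $X_N$ is symplectic, so has square determinant. We may therefore take $q_F=0$ if $m\geq2$, and $q_F=\frac12\tr(c\xi^2)$ if $m=1$. In both cases $W_0\boxplus q_F\cong W$, and the exponent in (\ref{weight}) is $-\dim X_N/2$.
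\end{proof}

\begin{thm}\label{main}
\begin{enumerate}
\item For every $(Y,t,\omega,H)$ as in Section \ref{geom} and every class $\gamma\neq0$,
\[
\Omega^Y_\gamma=\LL^{-1/2}\bigl(1-[\mu_{m(\gamma)+1}]\bigr)\,\Omega^S_\gamma\qquad\text{in }\KB(M)[\LL^{1/2}].
\]
\item For every finite quiver and all $P_i\in t^2\CC[t]$, the same identity holds in $\KK(M)[\LL^{1/2}]$ for every dimension vector $\gamma\neq0$, with $m(\gamma)=\ord_t\sum_i\gamma_iP_i'$.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary \ref{hall}(1), it suffices to treat each category $\mathcal{A}_s$. All its nonzero classes are proportional, so they have a common width $m$, and we must prove that $\sZ=\sA^{\epsilon_m/\LL}$. By (K1), it suffices to do so on $M_x$, for each field valued point $x$ of $M$.

In case (2), this follows from Lemma \ref{slice} and the polarised case of Proposition \ref{local}.

In case (1), apply Proposition \ref{hull} to the simple factors of $x$. The universal family identifies the objects over $M_x$, and their subobjects, with the nilpotent modules for a doubled species and their submodules. So $\sA|_{M_x}=\sA^{\nilp}$, and the functions $\mathsf{m}$ of the two categories agree. By Proposition \ref{poly}, applied over all extension fields, the weights agree on semisimple objects. Corollary \ref{hall}(2) now gives $\sZ|_{M_x}=\sZ^{\nilp}$, and Proposition \ref{local} completes the proof.
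\end{proof}

\subsection{Examples}
In this section the invariants are integrated over the coarse moduli space, or over its nilpotent point.

\begin{cor}\label{ADE}
Take an extended Dynkin quiver with $\ell+1$ vertices and minimal imaginary root $\delta$, and any $P_i\in t^2\CC[t]$. The motivic Donaldson--Thomas invariants of nilpotent modules for the potential (\ref{pot}) are
\[
\Omega^{\nilp}_\gamma=\LL^{-1/2}\bigl(1-[\mu_{m(\gamma)+1}]\bigr)\cdot
\begin{cases}1&\text{if $\gamma$ is a positive real root,}\\ \ell+\LL^{-1}&\text{if $\gamma$ is a positive multiple of $\delta$,}\\0&\text{otherwise.}\end{cases}
\]
\end{cor}

\begin{proof}
We calculate $\sA^{\nilp}$ one slope at a time. By reflection functors \cite{SY} and the McKay correspondence \cite{KV}, the nonzero categories of semistable modules over the preprojective algebra are of two kinds. At the slope of a real root $\gamma$, they are the sums of copies of one rigid nilpotent module. These contribute $\sum_n\LL^{n^2}x^{n\gamma}/[\Gl_n]=\Sym(x^\gamma/(1-\LL^{-1}))$. At the slope of $\delta$, they are the zero-dimensional sheaves on the minimal resolution. The nilpotent ones are supported on the exceptional fibre, which has class $\ell\LL+1$. By the formula of Feit and Fine, as in \cite{BBS} and \cite[Prop.5.3]{DM}, they contribute $\Sym(\sum_{n\geq1}(\ell\LL+1)x^{n\delta}/(\LL-1))$.
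\end{proof}

For the Kronecker quiver with $P_0=-P_1=t^{d+1}/(d+1)$, the potential is the potential $W_d$ of \cite{DM}. The real roots have width $d$, and $\delta$ has infinite width. By \cite[Prop.4.8]{DM}, we recover \cite[Thm.5.4]{DM}. Cyclic quivers give the crepant resolutions of all the singularities $uv=\prod_j(z-g_j(t))$, and the widths of the real roots are the numbers $\ord_t(g_i-g_j)$.
\medbreak
Next, let $C$ be a smooth projective curve of genus $g$, and let $0\neq\eta\in\mathrm{H}^1(C,K_C)$. Let $Y\to C\times\AA^1$ be the $K_C$-torsor with class $t^d\eta$. For $g=0$, this is the 3-fold $Y_d$ of \cite{DM}. In general $S=T^*C$, its pure one-dimensional sheaves are Higgs bundles, and the period of $r[C]$ is a nonzero multiple of $t^d$.

\begin{cor}
For every rank $r\geq1$ and every degree $e$, we have $\Omega^Y_{r,e}=\LL^{-1/2}(1-[\mu_{d+1}])\,\Omega^{T^*C}_{r,e}$. If $r$ and $e$ are coprime, and $M_{r,e}$ is the moduli space of stable Higgs bundles, then
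\[
\Omega^Y_{r,e}=\LL^{(1-g)r^2-3/2}\,(1-[\mu_{d+1}])\,[M_{r,e}].
\]
\end{cor}

The classes of the stacks of semistable Higgs bundles, and hence all the $\Omega^{T^*C}_{r,e}$, are given explicitly in the dimensionally completed ring in \cite{FSS}.

\begin{cor}
Let $S$ be a K3 surface. Let $\gamma$ be a class of one-dimensional sheaves of finite width $m$, with $\beta=c_1(\gamma)$ ample, and put $h=\beta^2/2+1$. For every Euler characteristic, divisibility and polarisation, the Hodge spectrum of $\Omega^Y_\gamma$ is
\[
\Bigl(\sum_{l=1}^m(u/v)^{\frac{l}{m+1}-\frac12}\Bigr)\,(uv)^{-h}\,E(\mathrm{Hilb}^hS;u,v).
\]
\end{cor}

\begin{proof}
By cohomological integrality \cite{DHSM}, the Hodge realisation of $\Omega^S_\gamma$ is the class of the dual of the BPS cohomology of $S$. For one-dimensional classes, this is independent of the Euler characteristic and the polarisation. That is the first main theorem of \cite{DHKSV}, obtained independently by Groechenig, Wyss and Ziegler. We may therefore take Euler characteristic one and a generic polarisation. The moduli space is then fine, and deformation equivalent to $\mathrm{Hilb}^hS$ \cite{Yo}. The first factor is the spectrum of $\LL^{-1/2}(1-[\mu_{m+1}])$.
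\end{proof}

Setting $u=v=1$ gives $m\cdot e(\mathrm{Hilb}^hS)$, the local Noether--Lefschetz intersection number times the Yau--Zaslow number, in agreement with \cite{MP}.

\begin{rem}
Smoothness of $t$ along the support of the sheaves is used in Proposition \ref{hull}, through Serre duality on $S$. We obtain no formula for sheaves through a singular point of a fibre. This excludes the flops of higher length studied in \cite{vG}, and the contributions of the nodes of a general K3 fibration.
\end{rem}

\end{document}
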